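\documentclass[envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,a4wide}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bC}{\mathsf{C}}
\newcommand{\bG}{\mathsf{G}}
\newcommand{\bU}{\mathsf{U}}
\title{Designing RNA Secondary Structures is Hard\\ Without Prescribed Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
\textsc{RNA Design} asks whether a given pseudoknot-free secondary structure is the unique optimal folding of some sequence over $\{\bA,\bC,\bG,\bU\}$.
Bonnet, Rz\k{a}\.zewski and Sikora proved NP-completeness in the Watson-Crick model when the input may also prescribe the bases at chosen positions.
The complexity of the problem itself, in which the structure is the whole input, remained open.

We prove that \textsc{RNA Design} is NP-complete.
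This holds in the Watson-Crick model and in every weighted base-pair model in which the wobble pair is forbidden or is no stronger than the other two pairs, with any fixed minimum hairpin length.
The reduction has quasi-linear size, so the Exponential Time Hypothesis excludes running time $2^{o(N/\log N)}$ on structures of length $N$.
We also show that isolated base pairs are essential to the hardness.
In the Watson-Crick model, a structure without them is designable if and only if it avoids two known local obstructions, and a design can then be found in linear time.
Earlier guarantees of this kind required all helices, or all but two, to have at least three pairs.
\end{abstract}

\section{Introduction}

An RNA molecule is a chain of bases that folds by forming pairs among its own positions.
The set of these pairs is its secondary structure.
Since structure largely governs function, one would like to compute the structure from the sequence, and also to find a sequence that adopts a chosen structure.

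\paragraph*{RNA folding.}
In a base-pair model, each allowed pair has a weight, and a sequence folds into a noncrossing set of pairs of maximum weight.
The Watson-Crick model allows $\bA\bU$ and $\bC\bG$, both with weight one.
The Nussinov-Jacobson model has different weights and also allows the wobble pair $\bG\bU$.
In both, an optimal structure can be computed in cubic time~\cite{NJ80}.

\paragraph*{RNA design.}
The inverse problem, \textsc{RNA Design}, goes back to Hofacker et al.~\cite{Hof94}.
Its complexity was raised as an open question by Condon~\cite{Con03} and, for base-pair models, by Hale\v{s} et al.~\cite{Hal17}.
Hardness has been proved for several related problems.
Schnall-Levin et al.~\cite{SCB08} let the energy model be part of the input.
Bonnet, Rz\k{a}\.zewski and Sikora~\cite{BRS20}, whose result is the closest to ours, proved that \textsc{RNA Design Extension} is NP-complete in the Watson-Crick model.
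There the input prescribes some of the bases, and their reduction prescribes almost all of them.
They suggested that hardness should persist without prescribed bases and in other models.
Boury et al.~\cite{BBP24} showed that it is NP-hard to decide \emph{separability}, a condition that is sufficient for the existence of a design but not necessary.

On the positive side, Hale\v{s} et al.~\cite{Hal17} characterized the designable structures without unpaired positions, introduced separability, and identified two local obstructions, $m_5$ and $m_{3\circ}$.
Jedwab et al.~\cite{JPS17} found a further family of designable structures.
Boury et al.~\cite{BBP24} proved that avoiding the two obstructions suffices when every helix has at least three pairs.
Jogalekar~\cite{Jog26} recently allowed up to two helices of length two.

\medskip
We show that \textsc{RNA Design} is NP-complete with no prescribed base (Theorem~\ref{thm:main}), and derive a nearly exponential lower bound (Corollary~\ref{cor:eth}).
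We also allow arbitrarily many helices of length two in the positive result (Theorem~\ref{thm:helix}).
In the Watson-Crick model this settles the complexity for every minimum helix length: the problem is NP-complete if helices of length one are allowed, and solvable in linear time otherwise.

\paragraph*{Ideas of the reduction.}
Without prescribed bases, the structure alone has to control the sequence.
We first show that two adjacent branching loops, surrounded by loops with enough unpaired positions, force one and the same base on these positions.
A structure assembled from such pieces is almost rigid.
It behaves like a tree of vertical rods joined by horizontal links, in which a design can only turn rods upside down and reverse links.
A competing folding appears when two branches each have unpaired bases at the levels of the other's links.

We use such conflicts to fix all choices except those that encode a truth assignment and one literal per clause.
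The variables sit at the leaves of a binary tree.
A clause names its literal by spelling the levels along the path to it, which takes only logarithmic length.

As in~\cite{BRS20}, the gadgets contain blocks of unpaired positions and are joined by binary trees.
The counting argument with heights and the simplest exchange arguments come from~\cite{Hal17}.
Our pairings of traces are a variant of Blank's groupings of words (see~\cite{CFM23}), and we borrow the word \emph{rival} from~\cite{ZTM24}.

\paragraph*{Robustness of the reduction.}
The proof covers the Nussinov-Jacobson models of~\cite{Hal17}, pair maximization with wobble pairs, and any fixed minimum hairpin length, such as the usual value three.
The model is never part of the input, and all loops in our instances have bounded size.
We do not treat energies that depend on stacks or loops, such as the Turner model or the stacking model of~\cite{BBP26}.

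\paragraph*{Organization.}
Section~\ref{sec:prelim} contains the definitions and two elementary lemmas.
Section~\ref{sec:hard} proves NP-completeness.
Section~\ref{sec:algo} gives the lower bound on the running time and the algorithm for structures without isolated pairs.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Sequences and structures.}
A \emph{sequence} is a word over $\{\bA,\bC,\bG,\bU\}$.
The bases form two \emph{types}, $\{\bA,\bU\}$ and $\{\bC,\bG\}$, and $\bar x$ denotes the other base of the type of $x$.
The \emph{purines} are $\bA,\bG$ and the \emph{pyrimidines} are $\bC,\bU$.
A \emph{structure} of length $N$ is a set of disjoint pairs $(i,j)$, $1\leq i<j\leq N$, containing no two pairs $(i,j),(i',j')$ with $i<i'<j<j'$.
Unpaired positions are called \emph{dots}.
A pair $(i,j)$ is \emph{isolated} if neither $(i+1,j-1)$ nor $(i-1,j+1)$ is a pair.

\paragraph*{Models and designs.}
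A \emph{model} gives rational weights $\alpha,\beta>0$ to the \emph{Watson-Crick pairs} $\bC\bG$ and $\bA\bU$, respectively.
The \emph{wobble pair} $\bG\bU$ is either forbidden or has a rational weight $0<\gamma\leq\min(\alpha,\beta)$.
No other pair is allowed.
The model also specifies an integer $\theta\geq0$, the minimum hairpin length.
The Watson-Crick model has $\alpha=\beta=1$, no wobble pair, and $\theta=0$.

A structure is \emph{compatible} with a sequence $w$ if each of its pairs $(i,j)$ carries an allowed pair of bases and satisfies $j-i>\theta$.
Its weight is the sum of the weights of its pairs.
The sequence $w$ is a \emph{design} for $S$ if $S$ is compatible with $w$ and every other compatible structure has smaller weight.
\textsc{RNA Design} asks whether a given structure has a design.

\begin{example}
In the Watson-Crick model, $\bA\bG\bU\bC\bA\bG$ is a design for \texttt{(.)(.)}.
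The sequence $\bA\bG\bU\bG\bA\bC$ is not, as it also folds into \texttt{.((.))}.
Here each hairpin offers an unpaired base to the other one.
This is the basic conflict used below.
\end{example}

\paragraph*{Tree representation of a structure.}
Place the positions on a circle and draw the pairs as chords.
The regions, called \emph{loops}, are the vertices of a plane tree whose edges are the pairs.
Going around the circle amounts to following the \emph{contour} of this tree.
Each edge is traversed once in each direction, one base is read at each traversal, and the dots are read in the corners of the vertices.
A vertex with a dot is \emph{dotted}.
The \emph{label} of an edge at one of its ends $v$ is the base read when leaving $v$ along it.
If the pairs on a path of the tree are deleted, the loops of the path merge into one loop, in which any noncrossing chords can be added.

Two positions are \emph{far} if each of the two arcs between them contains at least $\theta$ positions.
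Far positions satisfy the hairpin constraint.
Two edges at $v$ are \emph{separated} if the contour passes at least $\theta$ positions between returning to $v$ along either of them and leaving $v$ along the other.
For $\theta=0$ both conditions always hold.

The next two lemmas adapt arguments of Hale\v{s} et al.~\cite{Hal17}.

\begin{lemma}\label{lem:local}
Let $w$ be a design for $S$, and let $v$ be a vertex.
\begin{enumerate}[(a)]
\item Two separated edges at $v$ have different labels at $v$. If one of the edges is a wobble pair, then one label is a purine and the other a pyrimidine.
\item If a dot of $v$ carries the base $x$ and is far from all paired positions, then every edge at $v$ is a Watson-Crick pair of the type that does not contain $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The two edges read $p\cdots p'\cdots q\cdots q'$ on the circle, where $p,q$ are the labels.
If the claim fails, then $p=q$, or $p'=q'\in\{\bG,\bU\}$.
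In either case, replacing the pairs $pp',qq'$ by $p'q,q'p$ gives another structure of the same weight.

(b) If the edge is a Watson-Crick pair containing $x$, the dot can replace that end of the pair.
If it is a wobble pair, then $x$ pairs with one of $\bG,\bU$ with weight at least $\gamma$, and the dot can again replace one end. \qed
\end{proof}

The \emph{height} of a position is the number of $\bG$'s minus the number of $\bC$'s before it.
A $\bG$ of height $h$ and a $\bC$ of height $h+1$ are both said to \emph{cross the gap} $h$.

\begin{lemma}\label{lem:height}
Let $S$ be compatible with $w$, with no wobble pair and with $\bA$ on every dot.
Let $S'$ be compatible with $w$ and at least as heavy as $S$.
Then $S'$ pairs every $\bU$ with an $\bA$ of the same height, and every $\bG$ or $\bC$ with a complementary base crossing the same gap.
\end{lemma}
\begin{proof}
Let $w$ have $g$ bases $\bG$, hence $g$ bases $\bC$, and $u$ bases $\bU$.
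Then $S$ has weight $\alpha g+\beta u$.
If $S'$ has $z$ wobble pairs, its weight is at most $\alpha(g-z)+\beta(u-z)+\gamma z$.
So $z=0$, and all bases $\bG,\bC,\bU$ are paired.
Each pair of $S'$ therefore encloses equally many $\bG$'s and $\bC$'s, which gives the claim. \qed
\end{proof}

\section{Hardness of \textsc{RNA Design}}\label{sec:hard}

\begin{theorem}\label{thm:main}
In every model, \textsc{RNA Design} is NP-complete.
More precisely, from a \textsc{3-Sat} formula with $n$ variables and $m$ clauses, one can compute in polynomial time a structure of length $O((n+m)\log(n+m))$ that has a design if and only if the formula is satisfiable.
\end{theorem}

The problem is in NP, since the folding recursion of~\cite{NJ80}, which branches on the partner of the last position, also counts the optimal structures.
The rest of the section gives the reduction.
Fix an integer $k$ such that $k$ times the smallest weight of an allowed pair is at least $3\max(\alpha,\beta)$.
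Thus $k\geq3$.
Put $M:=4k+2\theta$.

\paragraph*{Frames.}
A \emph{frame} consists of lines and links.
A \emph{line} is a copy of a finite interval of integers, whose elements are its \emph{points}.
A \emph{link} joins points of two different lines, and the lines and links form a tree.
Every point is of exactly one of four kinds: \emph{blank}, \emph{marked}, \emph{simple} (the end of one link), or \emph{double} (the end of two links).
No link has two double ends.

We draw each line vertically, with coordinates increasing upwards.
A link is attached on the left of a simple point, and a double point has one link on each side.
The contour of the frame goes up the left side of each line and down its right side, making a detour through every link that it meets.

A \emph{configuration} gives each line a \emph{direction} $\varepsilon\in\{+,-\}$ and each link an orientation, so that one link enters and one link leaves each double point.
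It determines an integer \emph{level} for every point, up to a common additive constant: the two ends of a link have the same level, and the level changes by $\varepsilon1$ from point $u$ to point $u+1$ of a line.
In particular,
\begin{equation}\label{eq:distinct}
\text{distinct points of the same line have distinct levels.}
\end{equation}

The \emph{trace} of a configuration is the following cyclic word, written along the contour.
Traversing a link from tail to head gives a \emph{positive} letter, and traversing it from head to tail gives a \emph{negative} letter.
Passing a marked point, on either side, gives a \emph{run} of $M$ positive letters.
Every letter has the level of its link or mark.

A \emph{pairing} is a set of disjoint noncrossing chords that joins every negative letter to a positive letter of the same level.
The \emph{native} pairing joins the two letters of each link.
Any other pairing is a \emph{rival}.
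A rival is \emph{light} if it uses at most one letter of each run.

\paragraph*{The structure of a frame.}
Given a frame $F$, first link every blank point to a new one-point line, called a \emph{pendant}.
Then build a plane tree as follows.
\begin{itemize}
\item A line with points $p,\dots,q$ becomes a path with vertices $2p-1,2p,\dots,2q+1$. Its edges are \emph{line edges}.
\item A link between points $u$ and $u'$ becomes an edge between the vertices $2u$ and $2u'$ of the two paths. These vertices are \emph{junctions}.
\item If $\theta>0$, every junction receives two new leaves, one just above and one just below its left link. The edges to these leaves are \emph{dummies}.
\item Every vertex other than a junction receives a run of $M$ dots in each of its corners.
\end{itemize}
Cutting the contour just before the run of some leaf gives a structure $S(F)$, whose length is linear in the number of points of $F$.
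The cyclic order of the edges at a junction is
\begin{center}
left link, upper dummy, upper line edge, right link, lower line edge, lower dummy,
\end{center}
where the dummies and the right link may be absent.
The line edges and dummies at a junction are its \emph{arms}, and each arm leads to a dotted vertex.
There is a run beyond every edge, so two edges that are not consecutive at a junction are separated.

Consider a design for $S(F)$.
In each run, discard the first and last $\theta$ dots, and among the remaining $4k$ choose $k$ that carry the same base.
We call them \emph{good} dots, and call their base the \emph{base of the run}.
A good dot is far from every position outside its run.

\begin{lemma}\label{lem:rigid}
In every design for $S(F)$, all runs have the same base $a$.
All links are Watson-Crick pairs of the type of $a$, and all line edges and dummies are Watson-Crick pairs of the other type.
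Two line edges at a common vertex have different labels there, and so do two links at a common junction.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:local}(b), an edge at a dotted vertex is a Watson-Crick pair, whose type is opposite to that of the base of each run at this vertex.
Moreover, the bases of two runs at distance at most three in the tree cannot pair.
Otherwise we could delete the path between them and add $k$ nested pairs of good dots, without losing weight.

Fix a link $uv$.
The dotted ends of the arms of $u$ and $v$ are within distance three of each other.
So we can choose $a\in\{\bA,\bU\}$ and $b\in\{\bC,\bG\}$ such that each of their runs has base $a$ or $b$.
Write $[x]$ for a run with base $x$.
An arm labeled $a$ or $\bar a$ at its junction leads to $[b]$, and an arm labeled $b$ or $\bar b$ leads to $[a]$.
Let $L_u$ and $L_v$ be the sets of labels of the arms at $u$ and at $v$.
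Call the sets $\{a,b\}$ and $\{\bar a,\bar b\}$ \emph{bad}.

\emph{One junction.}
If $L_u$ contains a bad set, the two corresponding arms read one of the cyclic words
\[
a\,[b]\,\bar a\;\;b\,[a]\,\bar b,\qquad\qquad \bar a\,[b]\,a\;\;\bar b\,[a]\,b .
\]
In both words, the two runs cut the circle into two arcs, with every $\bar a$ in one arc and every $\bar b$ in the other.
Whenever this happens, we can delete the displayed pairs, pair each $\bar a$ with a good dot of $[a]$, and pair each $\bar b$ with a good dot of $[b]$, without crossings.
The weight is unchanged, a contradiction.
Hence $L_u$ contains no bad set, and likewise for $L_v$.
Every set of three bases contains a bad set, so $|L_u|,|L_v|\leq2$.

We now apply Lemma~\ref{lem:local}(a).
If $\theta=0$, the two arms of $u$ have different labels.
If $\theta>0$, each dummy is separated from both arms on the opposite side, upper or lower.
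As there are at most two labels, the upper arms then share one label and the lower arms share the other.
In both cases $|L_u|=2$, and the two line edges at $u$ have different labels.
Also, each label in $L_u$ is carried by an arm that is separated from $uv$: for $\theta>0$, a left link is separated from both line edges, and a right link from both dummies.
The same holds at $v$.

\emph{The link is not a wobble pair.}
Otherwise we may assume that its label is $\bG$ at $u$ and $\bU$ at $v$.
Lemma~\ref{lem:local}(a) gives $L_u=\{\bC,\bU\}$ and $L_v=\{\bA,\bG\}$.
Neither set is bad, so $\{a,b\}$ is $\{\bG,\bU\}$ or $\{\bA,\bC\}$.
Runs of both types occur and their bases cannot pair, so $\{a,b\}=\{\bA,\bC\}$.
The arm labeled $\bC$ at $u$, the link, and the arm labeled $\bA$ at $v$ read
\[
\bC\,[\bA]\,\bG\;\;\bG\;\;\bA\,[\bC]\,\bU\;\;\bU .
\]
Pairing both $\bG$'s with $[\bC]$ and both $\bU$'s with $[\bA]$ replaces weight $\alpha+\beta+\gamma$ by $2\alpha+2\beta$, a contradiction.

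\emph{Two junctions.}
Thus the link has labels $z$ at $u$ and $\bar z$ at $v$, with $z\notin L_u$ and $\bar z\notin L_v$.
Suppose that a bad set has one element in $L_u$ and the other in $L_v$.
By symmetry, let the element of the type of $a$ lie in $L_u$.
The two arms and the link then read
\[
a\,[b]\,\bar a\;\;z\;\;b\,[a]\,\bar b\;\;\bar z\quad\text{with }z\in\{\bar a,b\},
\qquad\text{or}\qquad
\bar a\,[b]\,a\;\;z\;\;\bar b\,[a]\,b\;\;\bar z\quad\text{with }z\in\{a,\bar b\}.
\]
In all four cases the runs again separate every $\bar a$ from every $\bar b$, and the same exchange gives a contradiction.
So $L_u\cup L_v$ contains no bad set, and therefore $L_u=L_v$.
This set has two elements and avoids $z$ and $\bar z$, so it is the type that does not contain $z$.
Consequently all runs at the ends of the arms of $u$ and $v$ have the same base, which is of the type of $z$.

Runs at equal or adjacent dotted vertices have bases of the same type that cannot pair, hence equal bases.
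Since the tree is connected, all runs have the same base, and the types of all edges are as claimed.
The remaining assertions on labels follow from Lemma~\ref{lem:local}(a), because two edges at a dotted vertex are separated, and so are two links at a junction. \qed
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $F$ be a frame.
\begin{enumerate}[(a)]
\item If $S(F)$ has a design, then $F$ has a configuration with no light rival.
\item If $F$ has a configuration with no rival, then $S(F)$ has a design.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take $a$ from Lemma~\ref{lem:rigid}, and let $b$ be a base of the other type.
By that lemma, the edges of any one line all read the same base when traversed upwards.
Give the line direction $+$ if this base is $b$, and $-$ otherwise.
Orient each link away from the end at which its label is $a$.
This is a configuration of $F$.
Suppose that it has a light rival.

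We build a structure $S'\neq S(F)$.
Keep the pairs of the dummies and of the pendants, including the links to the pendants.
These pairs lie in intervals of the circle that we leave untouched.
Replace the links of $F$ by the chords of the rival, using a good dot whenever a chord ends in a run.
These chords are pairs $a\bar a$.

It remains to pair the bases on the line edges of $F$.
Along the contour, the number of $b$'s minus the number of $\bar b$'s among these bases changes by twice the change in level.
Each chord of the rival joins equal levels.
Hence each region cut out by these chords contains equally many such bases $b$ and $\bar b$.
We pair them inside the region without crossings, by repeatedly pairing two consecutive complementary ones.
The result $S'$ has the same weight as $S(F)$.

Finally, let $\theta>0$.
We check that the ends of each pair that we added are far.
This is clear if one end is a good dot.
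After traversing a link, the contour takes an arm and meets a run, so any two link bases are far.
After traversing a line edge, the contour meets a run before the next line edge, with one exception: it may go straight down through a junction, reading the same base twice, and then meet a run.
Here we use that the other end of a right link is simple, so that a dummy follows it.
Thus complementary bases on line edges are far as well.
So $S'$ is compatible with the design, a contradiction.

(b) We first show that adding a pendant, with any direction and orientation, creates no rival.
Let it be attached to a line $P$.
Its link contributes two adjacent letters to the trace, a positive letter $x$ and a negative letter $x'$.
Consider a pairing of the new trace.
If it joins $x$ to $x'$, then it is native, because the old trace has no rival.

Otherwise it joins $x'$ to some $y\neq x$.
Delete $x$, $x'$ and their chords, and if $x$ was joined to a letter $y'$, join $y$ to $y'$.
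As $x$ and $x'$ are adjacent, this is a pairing of the old trace, so it is native.
Hence our pairing contains the native chord of every old link that does not have $y$ as a letter.
By~\eqref{eq:distinct}, $y$ belongs neither to a mark of $P$ nor to a link at $P$.
So the native chord of some old link at $P$ crosses $x'y$, a contradiction.
(This is the usual cancellation of adjacent inverse letters; compare~\cite{GK20}.)

We may therefore assume that all pendants are present.
Put $\bA$ on every dot.
Let each link read $\bA$ from tail to head and $\bU$ on the way back.
Let each line edge read $\bG$ in the direction of increasing level and $\bC$ on the way back.
Make each dummy a $\bC\bG$ pair with the same label, at its junction, as the line edge next to it.
Then $S(F)$ is compatible with the resulting sequence.
Up to an additive constant, the vertex of a point of level $\ell$ has height $2\ell$, and all other vertices have odd height.

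Let $S'$ be a compatible structure at least as heavy as $S(F)$.
By Lemma~\ref{lem:height}, its $\bA\bU$ pairs form a pairing of the trace, so they are exactly the links.
Each other pair of $S'$ thus lies within one line and its dummies, and joins two bases crossing the same gap.
Within one line, a gap is crossed by one line edge and at most one dummy.
If there is no dummy, the pair is forced.
If there is one, then $\theta>0$ and the two edges are consecutive at a junction.
The only other way to pair their four bases joins two adjacent positions, which is forbidden.
Hence $S'=S(F)$. \qed
\end{proof}

All rivals that we construct come from the next lemma.
Let $\Pi$ and $\Pi'$ be paths of links that start at the same line with different links, and end at lines $Q$ and $Q'$.
List the runs of $Q$ in contour order, starting from the last link of $\Pi$.
We say that $Q$ \emph{reads} $\Pi'$ if the levels in this list contain, as subsequences, both the sequence of levels of $\Pi'$ and its reverse.
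If $\Pi'$ is a single link, this just says that $Q$ has a mark at its level.

\begin{lemma}\label{lem:conflict}
Suppose that $Q$ reads $\Pi'$ and $Q'$ reads $\Pi$.
If the links of the two paths are all oriented away from the common line, or all towards it, then there is a light rival.
\end{lemma}
\begin{proof}
Delete the native chords of the two paths.
The runs of $Q$ and $Q'$ and the letters of the paths now lie in one region.
The negative letters of $\Pi$ lie in one of the two arcs between the runs of $Q$ and those of $Q'$, and the negative letters of $\Pi'$ lie in the other.
Join the former to distinct runs of $Q'$ by nested chords, and join the latter to distinct runs of $Q$ in the same way.
The required levels are available in the required order, and the two families of chords do not cross. \qed
\end{proof}

\paragraph*{Address trees.}
Let $\mathcal I$ be a \textsc{3-Sat} formula, in which every clause has one, two or three literals.
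By adding unused variables and repeating clauses, we index both the variables and the clauses by $\{0,1\}^d$, where $d\geq1$ and $2^d=O(n+m)$.
We now build a frame $F$.

Start with two lines $O$ and $Z$ joined by a link, and regard $O$ as the root.
Two further links $e_+$ and $e_-$ join $Z$ to the roots of two complete binary trees of lines, each of height $d$.
For $s\in\{+,-\}$, \emph{side $s$} consists of $e_s$ and everything that will lie below it.
The link $e_s$ has depth $0$ and bit $0$.
The two links from a line of depth $i-1$ to its children have depth $i$ and bits $0$ and $1$.
A link of depth $i$ and bit $j$ on side $s$ has the \emph{nominal level}
\[
s\cdot30\,(3i+j+1).
\]
The link $OZ$ has nominal level $0$.

The lines of depth $d$ are \emph{switches}.
Through the bits on their paths, the switches of side $+$ correspond to the variables, and those of side $-$ to the clauses.
Each switch has one more link, its \emph{final link}, which leads to a new line, its \emph{tip}.
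All lines and links introduced so far are called \emph{main}.
The main lines other than switches and tips are \emph{fixed}.

On a fixed line, each main link is attached at the point whose coordinate is its nominal level.
On a switch of side $s$, the parent link is attached at $0$ and the final link at $\delta_s$, where
\[
\delta_+:=3,\qquad\delta_-:=6 .
\]
On a tip, the final link is attached at $0$.

A configuration is \emph{aligned} if all fixed lines have direction $+$.
We then normalize the levels so that they equal the coordinates on the fixed lines.

\paragraph*{Variable and clause gadgets.}
A \emph{gadget} is a switch together with its tip.
Its \emph{state} is the pair $(\sigma,\tau)$ of their directions.
For a gadget of side $s$, write $\delta=\delta_s$, and let $\ell$ be the nominal level of the parent link of the switch.
In an aligned configuration, the final link has level $\ell+\sigma\delta$, and the point $u$ of the tip has level $\ell+\sigma\delta+\tau u$.

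The \emph{address} $\Lambda_s(v,\sigma)$ is the set of the $d+2$ levels on the path from $Z$ to the tip of gadget $v$ of side $s$, when its switch has direction $\sigma$.
Different pairs $(v,\sigma)$ have different addresses, so no address contains another.
Let $\Lambda_s$ be the union of the addresses of side $s$.
The elements of $\Lambda_s$ have sign $s$, have absolute value at least $30$, and are congruent to $0$ or $\pm\delta_s$ modulo $30$.

We interpret the direction of the switch of a variable as its truth value, with $+$ meaning true.
For each clause, fix a surjection from the four states to its literals, and say that a state \emph{selects} its image.
Each state of each gadget has a \emph{target} $T(\sigma,\tau)$:
\begin{itemize}
\item For a variable gadget, $T(\sigma,\tau):=\Lambda_-$ in all four states.
\item For a clause gadget, let the state select a literal of the variable $v$, and let $\rho$ be the value of $v$ that makes this literal false. Then $T(\sigma,\tau):=\Lambda_+(v,\rho)$.
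\end{itemize}
For every state $(\sigma,\tau)$ and every $t\in T(\sigma,\tau)$, mark the point $\tau(t-\ell-\sigma\delta)$ of the tip.
We call these \emph{reading marks}.
In an aligned configuration, a tip thus has a mark at every level of its current target.

\paragraph*{Locks and orientation marks.}
Let $Q\neq O$ be a fixed line, joined to its parent $P$ at nominal level $\lambda$.
Attach two links to the point $\lambda+1$ of $P$.
Each of them leads to the point $0$ of a new line $\{-1,0,1\}$, whose points $\pm1$ are marked.
These two links are \emph{checkers}.
Also put a \emph{lock mark} on the point $\lambda-1$ of $Q$.

Next, let $P,Q,R$ be any three consecutive main lines on a path going away from $O$.
Then $P$ is fixed, and the link $PQ$ has a nominal level $\lambda$.
We add the following \emph{orientation marks}.
\begin{itemize}
\item On $P$, mark each level that the link $QR$ can have in an aligned configuration. There are two such levels if $QR$ is final, and one otherwise.
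\item On $R$, mark the point $\lambda$ if $R$ is fixed, the points $\pm(\ell-\lambda)$ if $R$ is a switch, and the points $\pm\delta$ if $R$ is a tip.
\end{itemize}
In every aligned configuration, $P$ has a mark at the level of $QR$, and $R$ has a mark at the level of $PQ$.

\paragraph*{Overall construction.}
Each line is the smallest interval containing its marks and the ends of its links.
Its other points are blank.
No mark falls on the end of a link.
Indeed, on a fixed line, lock marks are $2$ modulo $3$, checkers are $1$ modulo $3$, main links and orientation marks are $0$ modulo $3$, and the orientation marks refer to depths other than those of the links of this line.
On a switch the marks satisfy $|\ell-\lambda|\geq60$, and on a tip all marks are nonzero.
The only double points are those of the checkers, so $F$ is a frame.

There are $O(2^d)$ lines.
Each tip has $O(d)$ points, and each other line has $O(1)$ points.
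Hence $S(F)$ has length $O((n+m)\log(n+m))$, and it can be computed in polynomial time.

\begin{lemma}\label{lem:levels}
The following hold in every aligned configuration.
\begin{enumerate}[(a)]
\item The letters whose level is $1$ modulo $3$ are exactly the letters of the checkers.
\item Let $e$ be a link of depth $i$, $1\leq i\leq d$, and let $e^*$ be its sibling. Neither $e^*$, nor a main link below $e^*$, nor a mark on a main line below $e^*$, has the level of $e$.
\item If a positive letter of one side has the level of a link of the other side, then it belongs to a reading mark. If it lies in the tip of a clause, then its level belongs to the current target of this clause.
\end{enumerate}
\end{lemma}
\begin{proof}
Main links, reading marks and orientation marks have levels divisible by $3$.
A lock at nominal level $\lambda$ has checkers at level $\lambda+1$, and marks at levels $\lambda-1$, $\lambda$ and $\lambda+2$.
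This proves (a).

Consider a gadget of side $s$ in state $(\sigma,\tau)$.
All links of the frame have levels of absolute value at most $|\ell|+36$.
The reading mark created for a state $(\sigma',\tau')$ and an element $t\in T(\sigma',\tau')$ has level
\[
\begin{cases}
t&\text{if }(\sigma',\tau')=(\sigma,\tau),\\
t\pm2\delta&\text{if }\tau'=\tau\text{ and }\sigma'\neq\sigma,\\
2\ell+(\sigma+\sigma')\delta-t&\text{if }\tau'\neq\tau.
\end{cases}
\]
In the first two cases the level has sign $-s$.
In the third case its absolute value is at least $2|\ell|+18>|\ell|+36$, so it is not the level of a link.
For a clause, $t\pm2\delta=t\pm12$ is $\pm9$, $\pm12$ or $15$ modulo $30$, so it is not in $\Lambda_+$.
All other letters of side $s$ have level zero or of sign $s$.
Together with (a), this proves (c).

For (b), the level of $e$ is a multiple of $30$ of sign $s$, where $s$ is the side of $e$.
It is therefore not the level of a reading mark, a lock mark or a final link.
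Nor is it the nominal level of $e^*$ or of a link of another depth.
An orientation mark below $e^*$ has one of these nominal levels, or a level $\ell\pm\delta$ or $\ell\pm2\delta$, or the level $2\ell-\lambda$ on a switch.
The levels $\ell\pm\delta$ and $\ell\pm2\delta$ are not multiples of $30$, and $|2\ell-\lambda|\geq|\ell|+60$. \qed
\end{proof}

\paragraph*{If $S(F)$ has a design, then $\mathcal I$ is satisfiable.}
By Lemma~\ref{lem:transfer}(a), there is a configuration with no light rival.
Reversing all directions only negates the levels, so we may assume that $O$ has direction $+$, with levels equal to coordinates.

We show from the root downwards that the configuration is aligned.
Let $Q$ be a fixed line whose parent $P$ has levels equal to coordinates, and let $\lambda$ be the level of $PQ$.
If $Q$ had direction $-$, its lock mark would have level $\lambda+1$, which is the level of the two checkers of this lock.
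Both checkers lead to a line with a mark at level $\lambda$.
One of them enters $P$ and the other leaves $P$, so one of them is oriented like $PQ$ as seen from $P$.
Lemma~\ref{lem:conflict} would give a light rival.
Hence $Q$ has direction $+$.

For consecutive main lines $P,Q,R$, Lemma~\ref{lem:conflict} and the orientation marks now show that $PQ$ and $QR$ neither both enter nor both leave $Q$.
So the main links are all oriented away from $O$, or all towards $O$.

The switches of side $+$ define a truth assignment.
Suppose that the state of some clause selects a false literal, on the variable $v$.
Consider the paths from $Z$ to the tip of $v$ and to the tip of this clause.
By the choice of the targets, each of the two tips has marks at all levels of the path to the other tip.
Along each path, the absolute values of the levels increase, except possibly at the last step.
The marks in question lie in one half of the opposite tip, and the contour passes them first in increasing and then in decreasing order of absolute value.
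So each tip reads the path to the other one, and Lemma~\ref{lem:conflict} gives a light rival.
This is a contradiction, so every clause has a true literal.

\paragraph*{If $\mathcal I$ is satisfiable, then $S(F)$ has a design.}
Fix a satisfying assignment.
Take an aligned configuration in which the switches of the variables follow this assignment, every clause selects a true literal, and all main links are oriented away from $O$.
The remaining choices are arbitrary.
By Lemma~\ref{lem:transfer}(b), it suffices to show that there is no rival.

Suppose otherwise.
Call a chord \emph{new} if it is not native, and choose a rival with the fewest new chords.
An \emph{ear} is an open arc, bounded by the two ends of a new chord, that contains no end of a new chord.
Each of the two arcs of any new chord contains an ear, as one sees by taking a shortest arc of a new chord inside it.
Let $n_s$ be the negative letter of $e_s$.

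\begin{lemma}\label{lem:ears}
Every ear starts just after $n_s$ and ends just before a letter of a reading mark of side $-s$, for some $s\in\{+,-\}$.
\end{lemma}
\begin{proof}
Let $I$ be an ear.
Its chord joins the negative letter of a link $e$ to a positive letter $x$.

First, the positive letter of $e$ is not in $I$.
If it were, it would be unmatched, and we could replace the chord of $I$ by the native chord of $e$.
By minimality, the result would be the native pairing.
So $x$ would belong to a mark, and the chord of $I$ would cross no native chord other than that of $e$.
The mark would then lie on a line incident with $e$, at the level of $e$, contradicting~\eqref{eq:distinct}.

Every negative letter in $I$ is matched natively inside $I$.
Hence, if a link has exactly one letter in $I$, this letter is positive and unmatched.
Such a link is not a checker.
Indeed, by Lemma~\ref{lem:levels}(a), the level of a checker has equally many positive and negative letters, so all of them are matched.
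It follows that the line where $I$ starts is joined to the line where $I$ ends by a \emph{directed} path of main links that avoids $e$.
The path may be empty.
There are two cases.
\begin{itemize}
\item \emph{Forward:} $I$ starts after the negative letter of $e$. The path starts at the tail line of $e$, and $x$ belongs to a mark on its last line or to a link leaving that line.
\item \emph{Backward:} $I$ ends before the negative letter of $e$. The path ends at the head line of $e$, and $x$ belongs to a mark on its first line or to a link entering that line.
\end{itemize}

Suppose that $e$ is a checker.
By Lemma~\ref{lem:levels}(a), $x$ belongs to another checker $e'$ of the same level.
The non-main end of a checker has no other link, so the path consists of main lines, and $e,e'$ both leave or both enter its end lines.
Along a path away from $O$, checkers on different lines have different levels.
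So $e$ and $e'$ share a double point, and both leave it or both enter it.
This is impossible.

Thus $e$ is main, and $x$ belongs to a mark or to another main link.
The only main link entering the head line of $e$ is $e$ itself.
In the backward case the path is therefore empty, which contradicts~\eqref{eq:distinct}.
In the forward case,~\eqref{eq:distinct} shows that $x$ belongs to a sibling of $e$, or to a main link or main line below that sibling.
The link $OZ$ and the final links have no main sibling, and Lemma~\ref{lem:levels}(b) excludes the depths $1,\dots,d$.
Hence $e=e_s$ for some $s$, and $x$ lies on side $-s$.
By Lemma~\ref{lem:levels}(c), $x$ belongs to a reading mark. \qed
\end{proof}

So there are exactly two ears.
One runs from $n_+$ to a letter $y_-$ in the tip $Q$ of a clause, and the other from $n_-$ to a letter $y_+$ in the tip of a variable.
The rest of the circle consists of two closed arcs $J_+=[y_+,n_+]$ and $J_-=[y_-,n_-]$, where $J_s$ lies within side $s$.
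Every new chord has an ear in each of its arcs, so it joins $J_+$ to $J_-$.
By Lemma~\ref{lem:levels}(c), its positive end belongs to a reading mark.

Let $y$ be the last letter of $J_+$ that is the positive end of a new chord.
It exists because $y_+$ is such a letter.
It lies in the tip of some variable $v$, whose value we denote by $\sigma$.
The chord at $y$ crosses the native chords of all links on the path from $Z$ to this tip.
So the negative letters of these links, which come after $y$ in $J_+$, are ends of new chords.

In the same way, the chord at $y_-$ shows that the negative letter $n_Q$ of the final link of $Q$ is the end of a new chord.
The other end of that chord is a positive letter of $J_+$, so it is $y$ or precedes $y$.
Since chords do not cross, every new chord that starts after $y$ in $J_+$ ends before $n_Q$ in $J_-$.
All letters from $y_-$ up to, but excluding, $n_Q$ lie in $Q$.

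Therefore $Q$ has a mark at every level of the address $\Lambda_+(v,\sigma)$.
By Lemma~\ref{lem:levels}(c), this address is contained in the current target of the clause.
That target is itself an address, so the two are equal.
By the definition of the target, the clause selects a literal of $v$ that is false for the value $\sigma$.
This contradicts the choice of the configuration and completes the proof of Theorem~\ref{thm:main}. \qed

\section{Algorithmic results}\label{sec:algo}

In every model, exhaustive search solves \textsc{RNA Design} in time $4^NN^{O(1)}$, and Bonnet et al.~\cite{BRS20} obtain $\sqrt3^{\,N}N^{O(1)}$ in the Watson-Crick model.
Under the Exponential Time Hypothesis, the exponent can be improved by at most a logarithmic factor.
We do not know whether this last factor can be removed from the lower bound.

\begin{corollary}\label{cor:eth}
Unless the Exponential Time Hypothesis fails, there is no model in which \textsc{RNA Design} can be solved in time $2^{o(N/\log N)}$ on structures of length $N$.
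\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, such an algorithm would solve \textsc{3-Sat} in time $2^{o(n+m)}$.
By the sparsification lemma of Impagliazzo, Paturi and Zane~\cite{IPZ01}, this contradicts the hypothesis. \qed
\end{proof}

The same bound holds for the more general \textsc{RNA Design Extension}, for which the instances of~\cite{BRS20} have length $\Theta(n^6)$.

Every pair of $S(F)$ is isolated, and we finally show that isolated pairs cannot be avoided.
Following~\cite{Hal17}, $m_5$ is a vertex of degree at least five, and $m_{3\circ}$ is a dotted vertex of degree at least three.
The constructions of~\cite{BBP24,Jog26} keep the dots and the $\bA\bU$ pairs at different heights.
We let these heights coincide, and instead make the height nondecreasing away from a leaf.

\begin{theorem}\label{thm:helix}
In a model with $\theta=0$, a structure without isolated pairs has a design if and only if it contains neither $m_5$ nor $m_{3\circ}$.
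In that case a design can be found in linear time.
\end{theorem}
\begin{proof}
Necessity is due to Hale\v{s} et al.~\cite{Hal17}, and follows in all our models from Lemma~\ref{lem:local}.
The labels at a vertex are distinct, and at a dotted vertex they are all of one type.

For sufficiency, assume that the structure $S$ has a pair, since otherwise $\bA^N$ is a design.
Root its tree at a leaf.
As $\theta=0$, rotating the circle preserves designs, so we may start the contour at this leaf.
Every vertex has at most three children.
At each vertex that has children, label one child edge by $\bG$, the second, if any, by $\bA$, and the third, if any, by $\bU$.
Complete these labels to Watson-Crick pairs and put $\bA$ on all dots.
This takes linear time.
The height of a vertex is the number of $\bC\bG$ edges between it and the root.

The upper end of an $\bA\bU$ edge has degree at least three, so it has no dot.
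As the pair is not isolated, its lower end has degree two and no dot, and the only child edge of the lower end is a $\bC\bG$ edge.
Call the connected components formed by the $\bA\bU$ edges \emph{clusters}.
A cluster is thus either a single vertex, or an undotted vertex with one or two undotted children.

Let $S'$ be compatible with the sequence and at least as heavy as $S$, so that Lemma~\ref{lem:height} applies.
We show by induction on $h$ that $S'$ contains all edges of $S$ whose upper end has height $h$.
Consider a cluster $K$ of height $h$.
Unless $K$ is the root, the edge above $K$ is in $S'$ by induction.
So the positions in and below $K$ are paired only among themselves.
Among these positions, the bases $\bA$ and $\bU$ of height $h$ all belong to $K$.
If $K$ has an edge, they read
\[
\bA\bU,\qquad\bA\bU\bU\bA,\qquad\text{or}\qquad\bU\bA\bA\bU .
\]
In each case there is only one noncrossing way to pair every $\bU$ with an $\bA$.
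So the edges of $K$ are in $S'$.

Now let $v$ be a vertex of $K$ with a child edge labeled $\bG$.
All other edges at $v$ are in $S'$.
In the region that they bound, the two bases of this child edge are the only ones that cross the gap $h$.
So they are paired in $S'$.
This completes the induction.
Hence $S\subseteq S'$, and since the remaining positions all carry $\bA$, we get $S'=S$. \qed
\end{proof}

Increasing $\theta$ only removes competing structures.
The sequence constructed in this proof is therefore a design for every $\theta$ that the target itself respects.

\begin{thebibliography}{99}

\bibitem{BRS20}
\'E.~Bonnet, P.~Rz\k{a}\.zewski, and F.~Sikora.
Designing RNA secondary structures is hard.
\emph{Journal of Computational Biology}, 27(3), 2020. arXiv:1710.11513.

\bibitem{BBP24}
T.~Boury, L.~Bulteau, and Y.~Ponty.
RNA inverse folding can be solved in linear time for structures without isolated stacks or base pairs.
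In \emph{WABI 2024}, LIPIcs 312, article 19. Journal version with S.~Gardelle.

\bibitem{BBP26}
T.~Boury, L.~Bulteau, and Y.~Ponty.
RNA inverse folding under stacked base pair maximization.
In \emph{WABI 2026}, LIPIcs 390, article 12.

\bibitem{CFM23}
H.-C. Chang, B.~T. Fasy, B.~McCoy, D.~L. Millman, and C.~Wenk.
From curves to words and back again: geometric computation of minimum-area homotopy.
arXiv:2309.02383, 2023.

\bibitem{Con03}
A.~Condon.
Problems on RNA secondary structure prediction and design.
In \emph{ICALP 2003}, LNCS 2719.

\bibitem{GK20}
S.~Gadgil and M.~Krishnapur.
Random words in free groups, non-crossing matchings and RNA secondary structures.
arXiv:2007.12109, 2020.

\bibitem{Hal17}
J.~Hale\v{s}, A.~H\'eliou, J.~Ma\v{n}uch, Y.~Ponty, and L.~Stacho.
Combinatorial RNA design: designability and structure-approximating algorithm in Watson-Crick and Nussinov-Jacobson energy models.
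\emph{Algorithmica}, 79, 2017. arXiv:1603.03577.

\bibitem{Hof94}
I.~L. Hofacker, W.~Fontana, P.~F. Stadler, L.~S. Bonhoeffer, M.~Tacker, and P.~Schuster.
Fast folding and comparison of RNA secondary structures.
\emph{Monatshefte f\"ur Chemie}, 125:167--188, 1994.

\bibitem{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{Journal of Computer and System Sciences}, 63(4):512--530, 2001.

\bibitem{JPS17}
J.~Jedwab, T.~Petrie, and S.~Simon.
An infinite class of unsaturated rooted trees corresponding to designable RNA secondary structures.
arXiv:1709.08088, 2017.

\bibitem{Jog26}
A.~S. Jogalekar.
Designability of RNA targets with up to two length-2 helices.
arXiv:2608.25194, 2026.

\bibitem{NJ80}
R.~Nussinov and A.~B. Jacobson.
Fast algorithm for predicting the secondary structure of single-stranded RNA.
\emph{Proceedings of the National Academy of Sciences}, 77(11):6309--6313, 1980.

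\bibitem{SCB08}
M.~Schnall-Levin, L.~Chindelevitch, and B.~Berger.
Inverting the Viterbi algorithm: an abstract framework for structure design.
In \emph{ICML 2008}.

\bibitem{ZTM24}
T.~Zhou, W.~Y. Tang, D.~H. Mathews, and L.~Huang.
Undesignable RNA structure identification via rival structure generation and structure decomposition.
In \emph{RECOMB 2024}.

\end{thebibliography}
\end{document}
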